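\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\CC}{\mathbb C}
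\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A generalized Cartan decomposition of minimal length
for arbitrary pairs of Levi subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ and $H$ be Levi subgroups of a connected compact Lie group $G$,
and $\sigma$ a Chevalley--Weyl involution.
Kobayashi (for $U(n)$) and Tanaka (in general) classified the pairs with
$G=LG^\sigma H$, and found generalized Cartan decompositions for the pairs
on their lists.

We prove such a decomposition for every pair:
$G=LC_1\cdots C_dH$, where the $C_i$ are $\sigma$-stable circles and
$d=\dim L\backslash G/H$, the least possible number.
At most $c$ of the circles are not contained in $G^\sigma$, where $c$ is the
complexity of the double flag variety $G/L\times G/H$.
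Omitting them leaves exactly $LG^\sigma H$, a set of codimension $c$.
No classification is used.
For $U(n)$ the circles can be taken to be plane rotations and exactly $c$
diagonal phases, and we give closed formulas for $c$ and $d$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of main results}

\noindent\textbf{1.1.}\enspace
This article is about normal forms for double cosets $L\backslash G/H$ in a
connected compact Lie group $G$.
When $L$ and $H$ are symmetric subgroups, the model is the Cartan
decomposition $G=LAH$, where $A$ is a torus of the same dimension as
$L\backslash G/H$ (\cite{Her,Hoo,Mat}).

Kobayashi \cite{Ko} went beyond the symmetric case for the triples
\begin{equation}\label{eq:Un}
(G,L,H)=\bigl(U(n),\,U(n_1)\times\cdots\times U(n_k),\,
U(m_1)\times\cdots\times U(m_l)\bigr),
\end{equation}
where $n=\sum n_i=\sum m_j$ and $k,l\ge2$.
His main theorem lists the partitions for which $G=L\,O(n)\,H$.
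For these he obtained $G=LBH$, with $B$ a product of tori in $O(n)$, by an
iteration of symmetric decompositions which he named the
\emph{herringbone stitch}.
The list is short: for instance, it requires $\min(k,l)=2$.
Our purpose is to remove all conditions on the Levi subgroups, and to do so
for every $G$.

\medbreak\noindent\textbf{1.2.}\enspace
Fix a maximal torus $T$ of $G$ and a Chevalley--Weyl involution $\sigma$,
that is, an involutive automorphism with $\sigma(t)=t^{-1}$ on $T$.
A \emph{Levi subgroup} will mean the centralizer of a subtorus of $T$.
If $H$ is one, then $G/H\simeq G_\CC/P$ is a generalized flag variety.
We put
\begin{align*}
d&:=\text{the least real codimension of an $L$-orbit in $G/H$},\\
c&:=\text{the least complex codimension in $G/H$}\\
&\qquad\text{of an orbit of a Borel subgroup of $L_\CC$}.
\end{align*}
Thus $d=\dim L\backslash G/H$, and $c$ is the \emph{complexity} of the
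$L_\CC$-variety $G/H$.
If $L$ is also a Levi subgroup, $c$ equals the complexity of the
$G_\CC$-variety $G/L\times G/H$.
The case $c=0$ is the spherical, or multiplicity-free, case.

Tanaka \cite{Ta1,Ta2} extended Kobayashi's classification and decompositions,
type by type, to all compact simple groups.
The outcome is that $G=LG^\sigma H$ if and only if $c=0$.
He later proved that compact real forms act visibly on complex spherical
varieties in general \cite{Ta3}.
These results concern complexity zero.
For positive complexity, Panyushev \cite{Pa2} computed $c$ for pairs of maximal
parabolic subgroups, and Ponomareva \cite{Po} classified the pairs with $c\le1$.
Such pairs of proper Levi subgroups are rare, and there is none in $G_2$, $F_4$
or $E_8$.

At the other extreme, when $L$ and $H$ are maximal tori or trivial, there are
the Euler angles of Murnaghan \cite{Mu}, the Kobayashi--Maskawa form of
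$T\backslash U(3)/T$ with three rotations and one phase \cite{KM} together with
its analogues for $U(n)$, and the parameter-optimal recursive
factorizations of $U(2^n)$ in \cite{BVMS,KWAK}.
This suggests:

\begin{question}\label{q}
For arbitrary Levi subgroups $L$ and $H$, is there a product of $d$ circles
meeting every double coset? How many of them can be taken in $G^\sigma$?
\end{question}

\noindent\textbf{1.3.}\enspace
We first measure how far the compact semi-algebraic set $LG^\sigma H$ is from
being all of $G$.

\begin{mainthm}\label{thm:A}
For any Levi subgroups $L$ and $H$,
\[
\dim G-\dim LG^\sigma H=c .
\]
\end{mainthm}

Theorem~\ref{thm:A} lies close to Panyushev's theory of doubled actions
\cite{Pa1,Pa3}, on which its proof draws.
Our main result is the next theorem, which answers Question~\ref{q}.
A \emph{circle} is a one-dimensional toral subgroup.
A $\sigma$-stable circle is called a \emph{rotation} if $\sigma$ is the identity
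on it, and a \emph{phase} if $\sigma$ is the inversion.

\begin{mainthm}[generalized Cartan decomposition]\label{thm:B}
For any connected compact Lie group $G$ and any Levi subgroups $L$ and $H$,
there are $\sigma$-stable circles $C_1,\dots,C_d$, where
$d=\dim L\backslash G/H$, with the following properties.
\begin{enumerate}
\item[\upshape i)] $G=L\,C_1C_2\cdots C_d\,H$.
No product of fewer circles has this property.
\item[\upshape ii)] At most $c$ of the $C_i$ are phases.
\item[\upshape iii)] If the phases are omitted from the product in
{\upshape i)}, the resulting set is $LG^\sigma H$.
\end{enumerate}
\end{mainthm}

\begin{rem}
For $c=0$ there are no phases. We recover the existence of the decompositions
of Kobayashi and Tanaka, with a slice of minimal dimension, by one argument for
all types.
\end{rem}

\begin{rem}\label{rem:general}
The proofs allow more general $L$.
Call a closed connected $\sigma$-stable subgroup \emph{split} if $\sigma$ is the
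inversion on one of its maximal tori.
Theorem~\ref{thm:A} holds for every split $L$.
Theorem~\ref{thm:B} holds for every split $L$ that is \emph{accessible}, that is,
reached from $G$ through a chain of symmetric subgroups compatible with
$\sigma$ (Definition~\ref{def:acc}).
\end{rem}

\noindent\textbf{1.4.}\enspace
In the setting \eqref{eq:Un}, with $\sigma(g)=\overline g$, everything can be
made explicit. Put
\[
R_{ij}:=\exp\RR(E_{ij}-E_{ji}),\qquad D_j:=\exp(\sqrt{-1}\,\RR E_{jj}).
\]

\begin{mainthm}\label{thm:C}
In the setting \eqref{eq:Un}, the circles of Theorem~\ref{thm:B} can be chosen
among the $R_{ij}$ and the $D_j$, with exactly $c$ factors of the form $D_j$.
If $(k,l)\ne(2,2)$ and $e_{ij}:=\max(n_i+m_j-n,0)$, then
\begin{align*}
d&=n^2-\sum_i n_i^2-\sum_j m_j^2+\sum_{i,j}e_{ij}^2+1,\\
c&=\binom{n+1}2-\sum_i\binom{n_i+1}2-\sum_j\binom{m_j+1}2
   +\sum_{i,j}\binom{e_{ij}+1}2+1 .
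\end{align*}
\end{mainthm}

The excluded case is the symmetric one, where $c=0$ and
$d=\min(n_1,n_2,m_1,m_2)$.
The proof gives a recursive rule for the factors.
For example, $L=U(2)^3$ and $H=U(3)^2$ are not on Kobayashi's list, and the
rule gives
\begin{equation}\label{eq:U6}
U(6)=L\;R_{36}R_{45}\,D_3\,R_{34}R_{56}\,R_{16}R_{25}\;H .
\end{equation}
The minimality in Theorem~\ref{thm:B} refers to the total number of circles.
We do not claim that the number of phases is the least possible.

\medbreak\noindent\textbf{1.5.}\enspace
The basic move is Kobayashi's stitch (Lemma~\ref{lem:stitch}).
Each stitch leaves a smaller double coset problem, whose subgroups are in
general neither symmetric nor Levi.
The new point is a class of problems that is closed under this operation:
one subgroup is accessible, and the other lies between a Levi subgroup and its
commutator subgroup.
The first condition is maintained by means of finite $2$-groups of
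automorphisms, and the second by means of the moment map.

Section~\ref{sec:sym} treats symmetric subgroups.
The induction is carried out in Section~\ref{sec:gen} for general $G$, and in
Section~\ref{sec:un}, in explicit form, for $U(n)$.
Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in
Section~\ref{sec:proof}.
Section~\ref{sec:vis} returns to visible actions.

\section{Symmetric case}\label{sec:sym}

In Sections~\ref{sec:sym} and \ref{sec:gen}, $\sigma$ is \emph{any} involution
of a connected compact Lie group $G$. The identity counts as an involution.
Subgroups named $K$, $H$, $M$ are closed, connected and $\sigma$-stable.
German letters denote Lie algebras, $\fk^{\pm\sigma}$ are the eigenspaces of
$\sigma$, and $\fk_x$ is the centralizer of $x\in\fg$ in $\fk$.
We write $(\ )^\circ$ for the identity component, and set
\[
K^+:=(K^\sigma)^\circ .
\]
Conjugation by $g$, on $G$ as well as on $\fg$, is written $\Ad(g)$.

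For a sequence $C_1,\dots,C_s$ of $\sigma$-stable circles we write
$B=C_1\cdots C_s$. We write $B^+$ for the product of the rotations among them,
in the same order. An empty product is $\{e\}$.

\begin{definition}
A \emph{Cartan system} for $(K,G,H)$ is such a sequence together with a subgroup
$M\subset K\cap H$, written $(B;M)$, such that
\begin{enumerate}
\item[(C1)] $G=KBH$ and $G^+=K^+B^+H^+$;
\item[(C2)] $M$ centralizes every $C_i$;
\item[(C3)] $s=\dim G-\dim K-\dim H+\dim M$.
\end{enumerate}
\end{definition}

Reversing the sequence gives a Cartan system for $(H,G,K)$.

\begin{lemma}\label{lem:min}
In a Cartan system, $s=\dim K\backslash G/H$, and $M$ is the identity component
of a principal isotropy group of $K$ on $G/H$.
If $G=KC'_1\cdots C'_{s'}H$ for some circles $C'_i$, then $s'\ge s$.
\end{lemma}

\begin{proof}
Put $\delta=\dim K\backslash G/H$.
The surjective map $K\times C_1'\times\cdots\times C'_{s'}\to G/H$ has rank at most
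$(\dim G/H-\delta)+s'$ everywhere, so $s'\ge\delta$ by Sard's theorem.
In particular $s\ge\delta$.
By (C1) there is $b\in B$ such that the isotropy group $K_{bH}$ is principal,
and $M\subset K_{bH}$ by (C2). By (C3),
\[
s\le \dim G/H-\dim K+\dim K_{bH}=\delta .
\]
Hence $s=\delta$ and $\dim M=\dim K_{bH}$.
\end{proof}

We use the classical decomposition in the following form
(\cite{Her,Hoo,Mat}).

\begin{fact}\label{fact:sym}
Let $\tau,\theta$ be involutions of $G$ preserving a common $\Ad(G)$-invariant
inner product, and put $K=(G^\tau)^\circ$, $H=(G^\theta)^\circ$.
Let $\fa$ be a maximal abelian subspace of $\fq:=\fg^{-\tau}\cap\fg^{-\theta}$,
and $\fm$ its centralizer in $\fk\cap\fh$.
Then $A=\exp\fa$ is a torus, $G=KAH$, and
\begin{equation}\label{eq:dima}
\dim\fa=\dim\fg-\dim\fk-\dim\fh+\dim\fm .
\end{equation}
\end{fact}

Indeed, $\fq=(\fk+\fh)^\perp$, so shortest geodesics from the submanifold $KH$
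give $G=K\exp(\fq)H$.
For the symmetric Lie algebra $\fg^{\tau\theta}=(\fk\cap\fh)\oplus\fq$ one has
$\fq=\Ad((K\cap H)^\circ)\fa$ and
$\dim\fq-\dim\fa=\dim(\fk\cap\fh)-\dim\fm$.
The group $A$ is closed because $\tau$ and $\theta$ invert its closure.

\begin{proposition}\label{prop:sym}
If moreover $\tau$ and $\theta$ commute with $\sigma$, then $\fa$ can be chosen so
that $(A;\exp\fm)$ is a Cartan system for $(K,G,H)$.
\end{proposition}

\begin{proof}
Extend a maximal abelian subspace $\fa_+$ of $\fq^\sigma$ to a maximal abelian
subspace $\fa$ of $\fq$.
For $X\in\fa$, the element $X+\sigma X\in\fq^\sigma$ commutes with $\fa_+$, and so
lies in $\fa_+$.
Thus $\fa$ is $\sigma$-stable and $\fa^\sigma=\fa_+$.
Write $A$ as a product of $\dim\fa^\sigma$ rotations and $\dim\fa^{-\sigma}$
phases, and apply Fact~\ref{fact:sym} to $G$ and to $G^+$.
\end{proof}

To continue the decomposition, we need to know how $M$ sits in $H$.

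\begin{definition}\label{def:acc}
$K$ is \emph{accessible} in $G$ if there is a chain
$G=K_0\supset K_1\supset\cdots\supset K_p=K$ with
$K_i=(K_{i-1}^{\tau_i})^\circ$, where $\tau_i$ is an involution of $K_{i-1}$
commuting with $\sigma$.
\end{definition}

\begin{lemma}\label{lem:two}
Let $\theta$ be an involution of $G$ commuting with $\sigma$.
Let $\Psi$ be a finite abelian $2$-group of automorphisms of $G$, generated by
elements $\psi$ for which $\sigma\psi\sigma$ and $\theta\psi\theta$ belong to
$\{\psi,\psi^{-1}\}$.
Then $(G^\theta\cap G^\Psi)^\circ$ is accessible in $(G^\theta)^\circ$.
\end{lemma}

\begin{proof}
Replace each generator $\psi$, of order $2^a$, by the string
$\psi^{2^{a-1}},\dots,\psi^2,\psi$.
We get generators $\psi_1,\dots,\psi_p$ with the same property, such that
$\psi_i^2$ is the identity or $\psi_{i-1}$.
Let $G_i$ be the group of common fixed points of $\psi_1,\dots,\psi_i$, with
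$G_0=G$. It is stable under $\sigma$, $\theta$ and $\Psi$.
On $G_{i-1}$ we have $\psi_i=\psi_i^{-1}$, so that there $\psi_i$ is an involution
commuting with $\sigma$ and $\theta$.
The groups $K_i=(G_i^\theta)^\circ$ form the required chain.
\end{proof}

An element of order $2^N$ in a circle has the same fixed space in $\fg$ as the
whole circle once $N$ is large.
Applying this to circles generating a subtorus of $T$, and taking
$\theta=\mathrm{id}$, we obtain:

\begin{corollary}\label{cor:levi}
If $\sigma$ is the Chevalley--Weyl involution, every Levi subgroup is
accessible.
\end{corollary}

\begin{theorem}\label{thm:sym}
Let $\tau$ and $\theta$ be involutions of $G$ commuting with $\sigma$, and suppose
that $\theta$ is inner.
Then there is $g\in G^+$ such that, with $H_1=g(G^\theta)^\circ g^{-1}$, the triple
$((G^\tau)^\circ,G,H_1)$ has a Cartan system $(A;M)$ in which $M$ is accessible
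in $H_1$.
\end{theorem}

\begin{proof}
Step 1. We arrange that the order of $\varphi:=\tau\theta$ is a power of $2$.

Let $\Gamma$ be the compact connected group of inner automorphisms of $G$.
It carries the involution induced by $\sigma$, and $\Gamma^+=\Ad(G^+)$.
The square of any $\gamma\in\Gamma^\sigma$ lies in $\Gamma^+$.
To see this, write $\gamma=pu$ with $\sigma(p)=p^{-1}$ and $u\in\Gamma^+$.
Then $p\in\Gamma^\sigma$, so $p^2=1$ and $\gamma^2=(pup^{-1})u\in\Gamma^+$.

Since $\theta$ is inner, $\varphi^2=(\tau\theta\tau)\theta\in\Gamma^\sigma$.
Hence the closed subgroup $D$ generated by $\varphi^4$ lies in $\Gamma^+$.
Its elements commute with $\varphi$ and are inverted under conjugation by
$\theta$.
The closed subgroups $\{v^{2^j}:v\in D\}$ decrease with $j$, so they are
eventually equal. Therefore there are $j$ and $v\in D$ with
\[
(\varphi^4)^{2^j}=v^{2^{j+3}} .
\]
Then $\tau\cdot v\theta v^{-1}=\varphi v^{-2}$ has order dividing $2^{j+2}$.
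Write $v=\Ad(g)$ with $g\in G^+$, and replace $\theta$ by $v\theta v^{-1}$,
which is again inner and commutes with $\sigma$.

Step 2. The compact group $\Gamma\cup\tau\Gamma$ contains $\tau$ and $\theta$ and
preserves an inner product on $\fg$.
So Proposition~\ref{prop:sym} gives a Cartan system $(A;M)$, with
$A=C_1\cdots C_s$.
Take $a_i\in C_i$ of order $2^N$ with $N$ large, and let $\Psi$ be generated by
$\varphi$ and the $\Ad(a_i)$.
Since $\varphi$ fixes $A$ pointwise, $\Psi$ is a finite abelian $2$-group.
Each generator is inverted by $\theta$, and is fixed or inverted by $\sigma$.
Finally $\fg^\theta\cap\fg^\Psi$ is the centralizer of $\fa$ in
$\fg^\theta\cap\fg^\tau$, which is $\fm$. Now apply Lemma~\ref{lem:two}.
\end{proof}

\section{Non-symmetric case 1: accessible subgroups}\label{sec:gen}

We say that $H$ is \emph{of Levi type} in $G$ if
\begin{equation}\label{eq:type}
[\fg_\lambda,\fg_\lambda]\subset\fh\subset\fg_\lambda
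\quad\text{for some }\lambda\in\fg .
\end{equation}
This section proves the following.

\begin{theorem}\label{thm:gen}
If $K$ is accessible and $H$ is of Levi type in $G$, then $(K,G,H)$ has a Cartan
system.
\end{theorem}

We begin with the stitch of \cite[Sections 3 and 4]{Ko}.
What matters here is that it preserves (C3), so that no superfluous circle is
ever introduced.

\begin{lemma}\label{lem:stitch}
{\upshape 1)} If $(B_1;M_1)$ is a Cartan system for $(K_1,G,H)$, and $(B_2;M_2)$
is one for $(K,K_1,M_1)$, then $(B_2B_1;M_2)$ is one for $(K,G,H)$.

{\upshape 2)} If $(B_1;M_1)$ is a Cartan system for $(K,G,H_1)$, and $(B_2;M_2)$
is one for $(M_1,H_1,H)$, then $(B_1B_2;M_2)$ is one for $(K,G,H)$.
\end{lemma}

\begin{proof}
In 1), $M_1$ centralizes $B_1$ and lies in $H$. Hence
\[
G=K_1B_1H=KB_2M_1B_1H=KB_2B_1H,
\]
and the same computation applies to $G^+$.
Condition (C2) holds since $M_2\subset M_1$, and (C3) is the sum of the two given
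equalities. Part 2) follows by reversal.
\end{proof}

The next lemma undoes the conjugation made in Theorem~\ref{thm:sym}.

\begin{lemma}\label{lem:conj}
Let $g\in G^+$. If $(K,G,gHg^{-1})$ has a Cartan system, then so does $(K,G,H)$.
\end{lemma}

\begin{proof}
Let $(C_1\cdots C_s;M)$ be the given system.
Applying the second half of (C1) to $g^{-1}$, we find $k\in K^+$, $h\in H^+$ and
$c_i\in C_i$, with $c_i=e$ for every phase, such that $kc_1\cdots c_s\,gh=e$.
Put $u_i=kc_1\cdots c_i\in G^+$ for $0\le i\le s$, and
\[
\widetilde C_i:=u_{i-1}C_iu_{i-1}^{-1}=u_{i-1}C_iu_i^{-1},\qquad
\widetilde M:=kMk^{-1}.
\]
Then $\widetilde C_i$ is a rotation or a phase according as $C_i$ is.
The products telescope to $\widetilde B=kBgh$ and $\widetilde B^+=kB^+gh$, which
gives (C1).
By (C2), $\widetilde M=u_iMu_i^{-1}$ for all $i$.
So $\widetilde M$ centralizes every $\widetilde C_i$, and the cases $i=0$ and
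$i=s$ show that $\widetilde M\subset K\cap H$. The dimensions are unchanged.
\end{proof}

Fix an inner product on $\fg$ invariant under $\Ad(G)$ and $\sigma$.
Let $X=\Ad(G)\lambda$, and let $\mu:X\to\fk$ be the orthogonal projection, which is
the moment map for $K$. By equivariance, $\fk_x\subset\fk_{\mu(x)}$.
Part 2) below is a known property of Hamiltonian actions (cf.\ \cite{GS}).
We derive it from 1), which is needed again in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:moment}
{\upshape 1)} Let $Y$ be a submanifold of $X$, and let $x\in Y$ be a point where
$\dim\fk_{\mu(x)}$ attains its minimum on $Y$. Put $\xi=\mu(x)$.
Then $T_xY\perp[\fk_\xi,\fk_\xi]$.

{\upshape 2)} If $H$ is of Levi type in $G$, then the identity component of a
principal isotropy group of $K$ on $G/H$ is of Levi type in $K$.
\end{lemma}

\begin{proof}
1) Let $y(t)$ be a curve in $Y$ with $y(0)=x$, and let $U,V\in\fk_\xi$.
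The kernel of $\ad\mu(y(t))$ on $\fk$ has constant dimension near $t=0$.
So $U$ extends to a smooth curve $U(t)\in\fk$ with $[\mu(y(t)),U(t)]=0$.
Differentiate at $0$ and take the inner product with $V$.
Since $[\xi,V]=0$, the result is $\langle y'(0),[U,V]\rangle=0$.

2) Take $\lambda$ as in \eqref{eq:type} and $Y=X$.
Part 1) applies to $x=\Ad(g)\lambda$ for all $g$ in a non-empty open subset of $G$,
so we may suppose that $gH$ lies on a principal orbit.
As $T_xX=\fg_x^\perp$, we get $[\fk_\xi,\fk_\xi]\subset\fg_x$.
This subalgebra is semisimple, so it lies in $[\fg_x,\fg_x]\subset\Ad(g)\fh$.
Thus
\[
[\fk_\xi,\fk_\xi]\subset\fk\cap\Ad(g)\fh\subset\fk_x\subset\fk_\xi .
\]
All principal isotropy groups are conjugate in $K$, so this proves 2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We use induction on $\dim G$.
If $K=G$, the empty sequence with $M=H$ is a Cartan system. Assume $K\ne G$.

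Step 1. Let $K_1$ be the first proper subgroup in a chain leading to $K$.
Suppose that $(K_1,G,H)$ has a Cartan system $(B_1;M_1)$.
By Lemmas~\ref{lem:min} and \ref{lem:moment}, $M_1$ is of Levi type in $K_1$.
Since $K$ is accessible in $K_1$, the inductive hypothesis applies to
$(K,K_1,M_1)$, and Lemma~\ref{lem:stitch}~1) finishes the proof.
So we may assume that $K=(G^\tau)^\circ$ for an involution $\tau$ commuting with
$\sigma$.

Step 2. Suppose that $\fh\supset[\fg,\fg]$.
Then $H$ is normal and $KH$ is a closed subgroup.
Let $\fz$ be the center of $\fg$.
The subspace $\fz\cap(\fk+\fh)$ is $\sigma$-stable, and rational with respect to
the unit lattice of $\fz$.
It therefore has a complement spanned by rational eigenvectors of $\sigma$.
These define central $\sigma$-stable circles, whose Lie algebras give a basis of
$\fg/(\fk+\fh)$.
If $B$ is their product, then $KBH$ and $K^+B^+H^+$ are connected subgroups with
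Lie algebras $\fg$ and $\fg^\sigma$.
Hence $(B;(K\cap H)^\circ)$ is a Cartan system.

Step 3. Suppose that $\fh\not\supset[\fg,\fg]$.
Then $\lambda$ in \eqref{eq:type} is not central in $\fg$.
Choose a $\sigma$-stable maximal torus $T_1$ of the $\sigma$-stable group
$Z_G(H)^\circ$.
Conjugating $\lambda$ by this group does not affect \eqref{eq:type}, so we may
assume $\lambda\in\ft_1$.
Since $T_1$ is a product of $\sigma$-stable circles, one of them, say $C$, is not
central in $G$.
Let $\theta$ be the unique element of order $2$ in the circle $\Ad(C)$.
By uniqueness it commutes with $\sigma$.
The proper subgroup $H_1=(G^\theta)^\circ$ contains $H$, and $\lambda\in\fh_1$.
It follows from \eqref{eq:type} that $H$ is of Levi type in $H_1$.

By Lemma~\ref{lem:conj} we may conjugate $H$ and $H_1$ by a common element of
$G^+$.
By Theorem~\ref{thm:sym} we may thus assume that $(K,G,H_1)$ has a Cartan system
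$(A;M_1)$ with $M_1$ accessible in $H_1$.
The inductive hypothesis applies to $(M_1,H_1,H)$, and
Lemma~\ref{lem:stitch}~2) completes the proof.
\end{proof}

\section{Non-symmetric case 2: unitary groups}\label{sec:un}

Here $\sigma$ is complex conjugation and $T$ is the diagonal torus of $U(n)$.
For $I\subset\{1,\dots,n\}$, let $U(I)$ be the unitary group of the coordinates
in $I$.
A subgroup is \emph{standard} if, for some partition of $\{1,\dots,n\}$ into
blocks $I$, it is a product whose factors are either $U(I)$ (a full block) or the
center of $U(I)$ (a scalar block).
Standard subgroups are split.
The Levi subgroups are those that can be written with full blocks only.
If $K$ is standard, then $KT$ is a Levi subgroup.

The intersection of standard subgroups $K$ and $H$ is standard.
Its full blocks are the intersections of a full block of $K$ with one of $H$.
Its scalar blocks are obtained from those of $K$ and $H$ by merging blocks that
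overlap.

Call a Cartan system \emph{elementary} if each circle is an $R_{ij}$ or a $D_j$,
the group $M$ is standard, and
\begin{enumerate}
\item[(C4)] the number of rotations is
$\dim G^+-\dim K^+-\dim H^++\dim M^+$.
\end{enumerate}
Reversal and Lemma~\ref{lem:stitch} preserve this property.

\begin{theorem}\label{thm:un}
Let $G$ be a Levi subgroup of $U(n)$, and let $K,H\subset G$ be standard.
Then $(K,G,H)$ has an elementary Cartan system.
\end{theorem}

\begin{proof}
There are two basic cases.

(a) \emph{The case $G=KT$.}
The circles $D_j$, for $j$ in the scalar blocks of $K$, are central in $G$, and
together with $K$ they generate $G$.
Let $B$ be the product of some of them, chosen to give a basis of
$\fg/(\fk+\fh)$, and put $M=K\cap H$.
Since $K$ is normal and $G^+=K^+$, this is a Cartan system.
Also $M^+=H^+$, which gives (C4).

(b) \emph{The case $G=U(n)$, $K=U(I_1)\times U(I_2)$, $H=U(J_1)\times U(J_2)$.}
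Put $I_{ab}=I_a\cap J_b$.
The space $\fq$ of Fact~\ref{fact:sym} consists of the skew-Hermitian matrices
supported on $I_{11}\times I_{22}$, $I_{12}\times I_{21}$ and their transposes.
Form as many disjoint pairs $\{i,j\}$ as possible between $I_{11}$ and $I_{22}$,
and between $I_{12}$ and $I_{21}$.
The corresponding $E_{ij}-E_{ji}$ span a maximal abelian subspace of both $\fq$
and $\fq^\sigma$.
So the product of these $R_{ij}$ gives a Cartan system.
Its group $M$ has the pairs as scalar blocks, and the unpaired part of each
$I_{ab}$ as a full block.
Condition (C4) is \eqref{eq:dima} for $G^+$.

Now use induction on $\dim G$, for all $n$ at once.
By (a) and Lemma~\ref{lem:stitch}, an elementary system for $(KT,G,HT)$ yields
one for $(KT,G,H)$, and then one for $(K,G,H)$.
So assume that $K$ and $H$ are Levi subgroups.
If $G$ has several blocks, the triple is a direct product of smaller ones, and
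we concatenate their systems.
If $K=G$ or $H=G$, the empty sequence will do.

In the remaining case $G=U(n)$, and there are Levi subgroups $K_1\supset K$ and
$H_1\supset H$ with two blocks each.
Case (b) gives a system for $(K_1,G,H_1)$, with group $M_1$.
The inductive hypothesis for $(M_1,H_1,H)$ and Lemma~\ref{lem:stitch}~2) give a
system for $(K_1,G,H)$, with group $M_2$.
The inductive hypothesis for $(K,K_1,M_2)$ and Lemma~\ref{lem:stitch}~1) then
give one for $(K,G,H)$.
\end{proof}

\begin{example}
Let $L=U(2)^3$ and $H=U(3)^2$ in $U(6)$, and take $K_1=U(2)\times U(4)$.
Case (b) gives $R_{16}R_{25}$ for $(K_1,G,H)$.
On the indices $3,\dots,6$ we are led to the triple
$(U(2)\times U(2),U(4),U(1)^4)$, for which the recursion gives
$R_{36}R_{45}\cdot D_3\cdot R_{34}R_{56}$.
The last application of (a) adds no circle, and we arrive at \eqref{eq:U6}.
\end{example}

To count the factors we determine $M$.
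The inequality $n_i+m_j\le n$ that governs the answer is familiar from the
irreducible representations of a free product of two cyclic groups \cite{AL}.

\begin{proposition}\label{prop:M}
In the setting \eqref{eq:Un} with $(k,l)\neq(2,2)$, a principal isotropy group of
$L$ on $G/H$ is isomorphic to $U(1)\times\prod_{i,j}U(e_{ij})$.
\end{proposition}

\begin{proof}
Let $P_i$ and $Q_j$ be the orthogonal projections onto the blocks of $L$ and of
$gHg^{-1}$.
For generic $g$, the orbit of $gH$ is principal, $P_1Q_1\ne Q_1P_1$, and
$\dim(P_i\CC^n\cap Q_j\CC^n)=e_{ij}$ for all $i,j$.
The isotropy group $L\cap gHg^{-1}$ consists of the unitary matrices commuting
with all $P_i$ and $Q_j$.
Being principal, it acts trivially on the complexified normal space
\[
\nu_\CC=\{Z\in M(n,\CC): P_iZP_i=0,\ Q_jZQ_j=0\text{ for all }i,j\}.
\]

Decompose $\CC^n$ orthogonally into irreducible subspaces for the $P_i$ and $Q_j$,
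and let $V,V'$ be two different summands.
The element that is $-1$ on $V$ and $1$ on $V^\perp$ lies in the isotropy group,
so $\nu_\CC\cap\Hom(V,V')=0$.
In other words, the natural map
\[
\Hom(V,V')\to\bigoplus_i\Hom(P_iV,P_iV')\oplus\bigoplus_j\Hom(Q_jV,Q_jV')
\]
is injective.
Put $\alpha_i=\dim P_iV/\dim V$ and $\beta_j=\dim Q_jV/\dim V$, and define
$\alpha_i',\beta_j'$ likewise for $V'$.
With $\alpha=\max\alpha_i$ and $\beta=\max\beta_j$, we get
\begin{equation}\label{eq:ab}
1\le\sum_i\alpha_i\alpha_i'+\sum_j\beta_j\beta_j'\le\alpha+\beta .
\end{equation}

Suppose that $\dim V\ge2$.
Then $P_iV\cap Q_jV=0$, because every line in it is invariant.
So $\alpha+\beta\le1$, and equality holds in \eqref{eq:ab}.
Consequently $\alpha_i=\alpha$ whenever $P_i$ is non-zero on a summand other
than $V$.
If a second summand $V'$ has dimension at least $2$, the same statement with $V$
and $V'$ exchanged shows that $P_iV\ne0$ implies $P_iV'\ne0$.
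Every $P_i$ is then non-zero on a summand other than $V$, so all $\alpha_i$ are
equal and $\alpha=1/k$.
Likewise $\beta=1/l$. But $1/k+1/l=1$ forces $k=l=2$.

Hence at most one summand has dimension $\ge2$, and there is one since $P_1$ and
$Q_1$ do not commute.
The other isotypic components are the spaces $P_i\CC^n\cap Q_j\CC^n$.
Schur's lemma gives the result.
\end{proof}

\section{Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}
\label{sec:proof}

From now on $\sigma$ is the Chevalley--Weyl involution, $H$ is a Levi subgroup,
and $L$ is any split subgroup.
Let $M$ be the identity component of a principal isotropy group of $L$ on $G/H$;
only its dimension and rank will matter.
For a reductive group or Lie algebra $K$, put
\[
b(K):=\tfrac12(\dim K+\rank K),
\]
the complex dimension of a Borel subalgebra.
If $K$ is split, then $\dim\fk^{-\sigma}=b(K)$.

We quote the following from \cite{Pa1} and \cite[Section 1.2]{Pa3}; a summary is
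in \cite[Section 2.1]{Pa4}.

\begin{fact}[Panyushev]\label{fact:Pan}
Let $X$ be an irreducible variety with an action of a connected complex
reductive group $L_\CC$.
Let $X^*$ be the same variety, with the action twisted by an involution of
$L_\CC$ that inverts a maximal torus.
Then the diagonal action on $X\times X^*$ has a generic stabilizer $S_*$, which
is reductive.
The complexity of $X$ is $\dim X-b(L_\CC)+b(S_*)$, and its rank is
$\rank L_\CC-\rank S_*$.
\end{fact}

For $X=G_\CC/P$ we twist by the holomorphic extension of $\sigma$.
Then $X^*\simeq G_\CC/\sigma(P)$, and $\sigma(P)$ is opposite to $P$.
So $G_\CC/H_\CC$ is open in $X\times X^*$.
The union of the principal $L$-orbits in $G/H$ is Zariski dense in it, and at
these points the isotropy algebra in $\fl_\CC$ is conjugate to $\fm_\CC$.
Since $\dim_\CC X=b(G)-b(H)$, we obtain
\begin{equation}\label{eq:c}
c=b(G)-b(L)-b(H)+b(M),\qquad d=2c+r,
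\end{equation}
where $r=\rank L-\rank M$ is the rank of the $L_\CC$-variety $G/H$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Fact~\ref{fact:sym}, $G=G^+TG^+$.
Hence $G^\sigma=G^+(T\cap G^\sigma)$, and
\begin{equation}\label{eq:plus}
LG^\sigma H=LG^+H .
\end{equation}
Take $\lambda\in\ft$ with $\fg_\lambda=\fh$, identify $G/H$ with
$X=\Ad(G)\lambda$, and put $Y=\Ad(G^+)\lambda\subset\fg^{-\sigma}$.

The dimension of $LG^+H$ is the maximal rank of the multiplication map
$L\times G^+\times H\to G$.
By equivariance it suffices to consider points $(e,g,e)$.
There the image of the differential is a translate of $\fl+\fg^\sigma+\fg_x$,
where $x=\Ad(g)\lambda\in Y$.
All three summands are $\sigma$-stable, so the corank is
\begin{equation}\label{eq:corank}
\dim\fg^{-\sigma}-\dim(\fl^{-\sigma}+\fg_x^{-\sigma})
=b(G)-b(L)-b(H)+\dim\fl_x^{-\sigma}.
\end{equation}
Let $\mu:X\to\fl$ be the projection.
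Choose $x\in Y$ at which both $\dim\fl_x^{-\sigma}$ and $\dim\fl_{\mu(x)}$ are
minimal.
This is possible, since each condition holds on a dense open subset of the
connected analytic manifold $Y$.
By \eqref{eq:c} and \eqref{eq:corank}, it is enough to show that $\fl_x$ is split
and is a principal isotropy algebra.

Step 1. The element $\xi=\mu(x)$ lies in a maximal abelian subspace $\ft_1$ of
$\fl^{-\sigma}$. Since $L$ is split, $\ft_1$ is a Cartan subalgebra of $\fl$.
Write $\fl_\xi=\fz\oplus\fs$, where $\fz\subset\ft_1$ is the center and
$\fs=[\fl_\xi,\fl_\xi]$.
By Lemma~\ref{lem:moment}~1), $\fs$ is orthogonal to $T_xY=[\fg^\sigma,x]$.
For $W\in\fs^{-\sigma}$, the element $[x,W]$ therefore lies in $\fg^\sigma$ and is
orthogonal to $\fg^\sigma$, so it is zero.
The ideal $\fs^{-\sigma}+[\fs^{-\sigma},\fs^{-\sigma}]$ of $\fs$ contains the Cartan
subalgebra $\fs\cap\ft_1$, so it equals $\fs$.
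Thus $\fs\subset\fl_x\subset\fl_\xi$, that is,
$\fl_x=(\fz\cap\fl_x)\oplus\fs$.
In particular $\fl_x$ is split and is generated by $\fl_x^{-\sigma}$.

Step 2. The slice representation at $x$ is isomorphic to the adjoint action on
the $\sigma$-stable space $\nu=(\fl+\fg_x)^\perp$.
Let $W\in\fl_x^{-\sigma}$ and $Z\in\nu^\sigma$, and put
$x(t)=\Ad(\exp tZ)x\in Y$.
By the minimality of $\dim\fl_x^{-\sigma}$, there is a smooth curve
$W(t)\in\fl^{-\sigma}$ with $W(0)=W$ and $[W(t),x(t)]=0$.
Differentiation gives $W'(0)+[W,Z]\in\fg_x$.
Hence $[W,Z]\in(\fl+\fg_x)\cap\nu=0$.
As $\ad W$ is skew-symmetric and exchanges $\nu^\sigma$ and $\nu^{-\sigma}$, it
vanishes on all of $\nu$.
By Step 1, $\fl_x$ acts trivially on $\nu$.
By the slice theorem, the isotropy algebras at all points near $x$ are conjugate
to $\fl_x$, so $\fl_x$ is principal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $L$ be split and accessible. By Corollary~\ref{cor:levi}, this includes
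all Levi subgroups.
Theorem~\ref{thm:gen} gives a Cartan system for $(L,G,H)$, and i) follows from
Lemma~\ref{lem:min}.
By (C1) and \eqref{eq:plus}, $LB^+H=LG^+H=LG^\sigma H$, which is iii).
Let $\rho$ be the number of rotations.
Every double coset has dimension at most $\dim G-d$, so Theorem~\ref{thm:A} gives
\[
\dim G-c=\dim LB^+H\le\dim G-d+\rho .
\]
Thus the number $d-\rho$ of phases is at most $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The preceding proof applies to any Cartan system, so we may use the elementary
one of Theorem~\ref{thm:un}.
All four groups $G$, $L$, $H$, $M$ are split.
Subtracting (C4) from (C3), we find that the number of phases is
$b(G)-b(L)-b(H)+b(M)$, which is $c$ by \eqref{eq:c}.
The two formulas follow from (C3), \eqref{eq:c} and Proposition~\ref{prop:M},
because $\dim U(m)=m^2$ and $b(U(m))=\binom{m+1}2$.
\end{proof}

\section{Visible actions and multiple flag varieties}\label{sec:vis}

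Kobayashi posed his problem in a local and a global form
\cite[Questions 1.1 and 1.1$'$]{Ko}.
For the subgroup $G^\sigma$ they have the same answer.

\begin{corollary}
Let $H$ be a Levi subgroup, and $L$ a split accessible subgroup.
The following conditions are equivalent:
\begin{enumerate}
\item[\upshape i)] $G=LG^\sigma H$.
\item[\upshape ii)] $LG^\sigma H$ has an interior point.
\item[\upshape iii)] $G/H$ is a spherical $L_\CC$-variety.
\item[\upshape iv)] $G=LC_1\cdots C_rH$ with circles $C_i\subset G^\sigma$, where
$r$ is the rank of the $L_\CC$-variety $G/H$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications iv) $\Rightarrow$ i) $\Rightarrow$ ii) are trivial, and
ii) $\Rightarrow$ iii) follows from Theorem~\ref{thm:A}.
If $c=0$, then $d=r$ by \eqref{eq:c}, and Theorem~\ref{thm:B} gives iv).
\end{proof}

Condition i) makes the action of $L$ on $G/H$ strongly visible, by the argument of
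\cite[Section 7]{Ko}. Its connection with iii) is due to Kobayashi and Tanaka
\cite{Ko,Ta1,Ta2,Ta3}.

We end with an instance of Remark~\ref{rem:general} in which $L$ is not a Levi
subgroup.

\begin{example}
The diagonal subgroup of $G^m$ is split for $\sigma\times\cdots\times\sigma$.
It is also accessible, by repeatedly taking the fixed points of the exchange of
two factors.
Let $H_1,\dots,H_m$ be any Levi subgroups of $G$, and let $c$ and $r$ be the
complexity and the rank of the $G_\CC$-variety
$X=G/H_1\times\cdots\times G/H_m$.
Then there is a product $B$ of $2c+r$ circles in $G^m$, at least $c+r$ of them in
$(G^\sigma)^m$, whose image in $X$ meets every orbit of the diagonal action
of $G$.
\end{example}

\end{document}
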